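# A short proof of Chung's law at the origin for the multiparameter fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard proved a Chung-type law of the iterated logarithm at the origin for the multiparameter fractional Brownian motion, with an explicit lower modulus and an implicit, possibly larger, upper modulus. We give a short proof directly from the covariance function, including the small ball estimates. A covariance inequality and Chebyshev's inequality replace the spectral decomposition into independent fields. The proof also shows that the lower modulus is exact, and it identifies the limit. The functional law follows from the same lemma.

## 1. Introduction

Fix an integer $\nu\ge1$ and $0<h<1/2$. Let $T=[0,1]^\nu$, let $\lambda$ be Lebesgue measure, and put
$$d(s,t)=\lambda([0,s]\triangle[0,t]).$$
The multiparameter fractional Brownian motion of Herbin and Merzbach [2] is the centred Gaussian field $B$ with covariance
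$$K(s,t)=\tfrac12\big(d(0,s)^{2h}+d(0,t)^{2h}-d(s,t)^{2h}\big).$$
Thus $B_0=0$ and $\mathbb E(B_s-B_t)^2=d(s,t)^{2h}$.

Write $|\cdot|$ for the maximum norm on $\mathbb R^\nu$ and $\|\cdot\|$ for the supremum norm on $T$. For $s,t\in T$, the set $[0,s]\triangle[0,t]$ is covered by $\nu$ slabs of $T$ of width at most $|s-t|$. Hence $d(s,t)\le\nu|s-t|$, and by Kolmogorov's criterion we may take $B$ continuous. Set
$$p=\frac\nu h,\qquad L(r)=\log\log\frac1r,\qquad M(r)=\sup_{t\in[0,r]^\nu}|B_t|.$$

### Previous results

Richard [8, Theorem 2] showed that there are constants $0<\kappa_1\le\kappa_2<\infty$ such that, when $\varepsilon r^{-\nu h}$ is small,
$$\exp(-\kappa_2r^{\nu^2}\varepsilon^{-p})\le \mathbb P(M(r)\le\varepsilon)\le\exp(-\kappa_1r^{\nu^2}\varepsilon^{-p}).\tag{1}$$
His main theorem [8, Theorem 3] states that, almost surely,
$$\liminf_{r\downarrow0}\frac{M(r)}{r^{\nu h}L(r)^{-1/p}}\ge\kappa_1^{1/p},\qquad
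\liminf_{r\downarrow0}\frac{M(r)}{r^{\nu h}\psi(r)}\le\kappa_2^{1/p}.\tag{2}$$
Here $\psi\ge L^{-1/p}$ tends to $0$ and is defined implicitly through a Lévy measure on an infinite-dimensional space. Whether one can take $\psi=L^{-1/p}$ is left open in [8]. I know of no later resolution for $\nu\ge2$.

The proof of (1) rests on the local nondeterminism and small ball results of [7]. The proof of (2) follows the method of Monrad and Rootzén [5] and Talagrand [11]. It constructs a spectral representation, here from stable measures on an abstract Wiener space. It then cuts the field into independent frequency bands and controls the remainders by truncation inequalities, entropy integrals and Gaussian concentration.

Lee and Xiao [4] give a streamlined general version of that method. It still needs independent bands and remainder estimates, and it uses a zero–one law. For $\nu\ge2$, their nondeterminism hypothesis fails near the origin, because $B$ vanishes on the coordinate hyperplanes.

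### The result

Define
$$\phi(\varepsilon)=-\log\mathbb P(\|B\|\le\varepsilon),\qquad
\kappa=\liminf_{\varepsilon\downarrow0}\varepsilon^p\phi(\varepsilon),\qquad
\bar\kappa=\limsup_{\varepsilon\downarrow0}\varepsilon^p\phi(\varepsilon).$$

**Theorem 1.** *We have $0<\kappa\le\bar\kappa<\infty$, and almost surely*
$$\liminf_{r\downarrow0}\frac{M(r)}{r^{\nu h}(\log\log(1/r))^{-h/\nu}}=\kappa^{h/\nu}.\tag{3}$$

Theorem 1 contains (1) and (2), with their constants. Indeed, $d(rs,rt)=r^\nu d(s,t)$, so for $0<r\le1$ the field
$$X_r(t)=r^{-\nu h}B_{rt},\qquad t\in T,$$
has the law of $B$. Since $\|X_r\|=r^{-\nu h}M(r)$, the first assertion gives (1). Any constants for which (1) holds satisfy $\kappa_1\le\kappa\le\kappa_2$. So (3) gives (2) for every $\psi\ge L^{-1/p}$.

What is new is the proof, the exact modulus, and the identification of the limit. We neither need nor claim that $\kappa=\bar\kappa$.

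The proof occupies Sections 2 and 3 and uses no result of [7] or [8]. It involves no decomposition of $B$, and hence no remainder estimates. It also needs no concentration inequality, Anderson inequality or zero–one law. Beyond elementary probability, it uses two classical facts about centred, jointly Gaussian variables.

* **Integration by parts.** If $\Phi$ is smooth and bounded with bounded gradient, then $\mathbb E[Z\Phi(Y)]=\sum_i\mathbb E[ZY_i]\,\mathbb E[\partial_i\Phi(Y)]$.
* **Šidák's inequality** [10]. For a finite, and hence for a countable, family, $\mathbb P(|Y_i|\le x_i\text{ for all }i)\ge\prod_i\mathbb P(|Y_i|\le x_i)$.

Section 4 is not needed for Theorem 1. It recovers the remaining two theorems of [8].

## 2. The law of the iterated logarithm

In this section we prove (3), using the bounds $0<\kappa<\infty$ that are proved independently in Section 3.

Since $2h<1$, the function $d^{2h}$ satisfies the triangle inequality. This gives $0\le K(s,t)\le d(0,t)^{2h}$, and therefore
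$$0\le\mathbb E[X_r(s)X_{r'}(t)]\le(r'/r)^{\nu h}\qquad(r'\le r,\ \ s,t\in T).\tag{4}$$
This is all we need to know about the dependence between scales.

The first lemma transfers (4) to Lipschitz functionals. It is a standard consequence of Gaussian interpolation (see [3]). Muirhead [6] has a related decoupling inequality for monotone events.

**Lemma 2.** *Let $U,V$ be continuous, centred, jointly Gaussian fields on $T$ with $|\mathbb E[U(s)V(t)]|\le\rho$ for all $s,t$. If $F,G:C(T)\to\mathbb R$ are bounded and $\ell$-Lipschitz for $\|\cdot\|$, then*
$$|\operatorname{Cov}(F(U),G(V))|\le\ell^2\rho.$$

*Proof.* Multilinear interpolation from a finite grid does not increase the supremum norm, and the interpolants of a continuous function converge uniformly as the mesh shrinks. So it suffices to treat Gaussian vectors $U,V$ and functions that are $\ell$-Lipschitz for the maximum norm. After mollifying, we may assume that $F,G$ have bounded derivatives of all orders. The Lipschitz condition then reads
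$$\sum_i|\partial_iF|\le\ell,\qquad\sum_j|\partial_jG|\le\ell.$$

Let $V'$ be a copy of $V$ independent of $(U,V)$, and put $V^\theta=V\cos\theta+V'\sin\theta$. The derivative $\dot V^\theta=-V\sin\theta+V'\cos\theta$ is uncorrelated with $V^\theta$. Integration by parts therefore gives
$$\begin{aligned}
\frac{d}{d\theta}\mathbb E[F(U)G(V^\theta)]
&=\sum_j\mathbb E\big[\dot V^\theta_j\,F(U)\,\partial_jG(V^\theta)\big]\\
&=-\sin\theta\sum_{i,j}\mathbb E[U_iV_j]\;\mathbb E\big[\partial_iF(U)\,\partial_jG(V^\theta)\big].
\end{aligned}$$
This is at most $\ell^2\rho\sin\theta$ in absolute value. Integrate over $0\le\theta\le\pi/2$. ∎

We will test the field at the $n$ scales $r_{n,k}=n^{-4k/(\nu h)}$, $1\le k\le n$. As $n\to\infty$, uniformly in $k$,
$$r_{n,k}\to0,\qquad L(r_{n,k})\le(1+o(1))\log n.\tag{5}$$
For Theorem 1, the next lemma is needed only with $f_k=0$ and equal radii.

**Lemma 3.** *Let $f_1,\dots,f_n\in C(T)$ and $\varepsilon_1,\dots,\varepsilon_n>0$, and suppose that*
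$$\mu:=\sum_{k=1}^n\mathbb P(\|B-f_k\|\le\varepsilon_k)\ge1.$$
*With probability at least $1-2/\mu$, some $k\le n$ satisfies $\|X_{r_{n,k}}-f_k\|\le\varepsilon_k+1/n$.*

*Proof.* Let $\chi_k$ equal $1$ on $[0,\varepsilon_k]$, vanish on $[\varepsilon_k+1/n,\infty)$, and be linear in between. Put
$$Y_k=\chi_k(\|X_{r_{n,k}}-f_k\|),\qquad N=\sum_{k=1}^nY_k.$$
Then $\mathbb EN\ge\mu$ and $\operatorname{Var}Y_k\le\mathbb EY_k$. For $j\ne k$, (4) and Lemma 2 give $|\operatorname{Cov}(Y_j,Y_k)|\le n^2\cdot n^{-4}$. Hence $\operatorname{Var}N\le\mathbb EN+1\le2\,\mathbb EN$. By Chebyshev's inequality, $\mathbb P(N=0)\le2/\mathbb EN\le2/\mu$. ∎

**Upper bound in (3).** Fix $\kappa<a<c$. There is a sequence $\varepsilon\downarrow0$ along which $\phi(\varepsilon)\le a\varepsilon^{-p}$. For each such $\varepsilon$, apply Lemma 3 with
$$n=\lceil\exp(c\varepsilon^{-p})\rceil,\qquad f_k=0,\qquad\varepsilon_k=\varepsilon.$$
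Here $\mu\ge\exp((c-a)\varepsilon^{-p})\to\infty$. If the probabilities of a sequence of events tend to $1$, then almost surely infinitely many of them occur. So, almost surely, for infinitely many of these $\varepsilon$ some $r=r_{n,k}$ satisfies $\|X_r\|\le\varepsilon+1/n$. By (5), these $r$ tend to $0$ and
$$L(r)^{1/p}\|X_r\|\le(1+o(1))(\log n)^{1/p}(\varepsilon+1/n)\longrightarrow c^{1/p}.$$
Let $c\downarrow\kappa$ along a sequence.

**Lower bound in (3).** This is the usual Borel–Cantelli argument. Fix $0<c<a<\kappa$ and $0<q<1$. For large $k$,
$$\mathbb P\big(L(q^k)^{1/p}\|X_{q^k}\|\le c^{1/p}\big)\le e^{-aL(q^k)/c}=\big(k\log(1/q)\big)^{-a/c}.$$
This is summable, so almost surely only finitely many of these events occur. For $q^k\le r\le q^{k-1}$, we have $\|X_r\|\ge q^{\nu h}\|X_{q^k}\|$ and $L(r)\sim L(q^k)$. Thus
$$\liminf_{r\downarrow0}L(r)^{1/p}\|X_r\|\ge q^{\nu h}c^{1/p}\quad\text{a.s.}$$
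Let $q\uparrow1$ and $c\uparrow\kappa$ along sequences. ∎

## 3. The small ball estimates

### Proof that $\kappa>0$

We bound the smallest eigenvalue of the covariance matrix on a grid. As in Schoenberg [9], we write a power as a mixture of exponentials. Since $0<2h<1$, a change of variable shows that, for some $c_h\in(0,\infty)$,
$$x^{2h}=c_h\int_0^\infty(1-e^{-ux})\,u^{-1-2h}\,du\qquad(x\ge0).\tag{6}$$

Let $\Gamma=(\frac12,1]^\nu\cap\frac1{2n}\mathbb Z^\nu$, which has $n^\nu$ points, and let $\Gamma_0=\Gamma\cup\{0\}$. Then
$$d(s,t)\ge2^{1-\nu}|s-t|\qquad(s,t\in\Gamma_0).\tag{7}$$
Indeed, after exchanging $s$ and $t$ if necessary, we may assume $t_i-s_i=|s-t|>0$. The symmetric difference then contains the slab $\{x\in[0,t]:x_i>s_i\}$.

Given real numbers $(b_t)_{t\in\Gamma}$, put $b_0=-\sum_{t\in\Gamma}b_t$ and
$$Q(u)=\sum_{s,t\in\Gamma_0}b_sb_t\,e^{-u\,d(s,t)}.$$
Since $B_0=0$ and the coefficients sum to zero, (6) gives
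$$\operatorname{Var}\Big(\sum_{t\in\Gamma}b_tB_t\Big)
=-\frac12\sum_{s,t\in\Gamma_0}b_sb_t\,d(s,t)^{2h}
=\frac{c_h}2\int_0^\infty Q(u)\,u^{-1-2h}\,du.\tag{8}$$

The integrand is nonnegative. The Brownian sheet $W$ satisfies $\mathbb E(W_s-W_t)^2=d(s,t)$, so
$$Q(u)=\mathbb E\Big|\sum_{t\in\Gamma_0}b_te^{i\sqrt{2u}\,W_t}\Big|^2\ge0.$$

For large $u$ the diagonal dominates. Choose $A=A(\nu)>0$ with $\sum_{z\in\mathbb Z^\nu\setminus\{0\}}\exp(-2^{-\nu}A|z|)\le\frac12$. If $u\ge An$, then (7) gives $\sum_{t\ne s}e^{-u\,d(s,t)}\le\frac12$ for each $s\in\Gamma_0$. Since $|b_sb_t|\le(b_s^2+b_t^2)/2$, it follows that $Q(u)\ge\frac12\sum_tb_t^2$.

Keeping only $u\ge An$ in (8), we get
$$\operatorname{Var}\Big(\sum_{t\in\Gamma}b_tB_t\Big)\ge\sigma^2n^{-2h}\sum_{t\in\Gamma}b_t^2,
\qquad\sigma^2=\frac{c_h}{8hA^{2h}}.$$
So all eigenvalues of the covariance matrix of $(B_t)_{t\in\Gamma}$ are at least $\sigma^2n^{-2h}$. The density of this vector is therefore at most $\big(n^h/(\sigma\sqrt{2\pi})\big)^{n^\nu}$. Integrating over $[-\varepsilon,\varepsilon]^\Gamma$ gives
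$$\mathbb P(\|B\|\le\varepsilon)\le(\varepsilon n^h/\sigma)^{n^\nu}.$$
For small $\varepsilon$, take $n=\lfloor(\sigma/(e\varepsilon))^{1/h}\rfloor$. Then $\phi(\varepsilon)\ge n^\nu$, so $\kappa\ge(\sigma/e)^p>0$. ∎

### Proof that $\bar\kappa<\infty$

This is Talagrand's chaining bound (see [11, Lemma 2.2]), which we prove in the case at hand.

Let $D_j=[0,1)^\nu\cap2^{-j}\mathbb Z^\nu$, so that $D_0=\{0\}$ and $D_j$ has $2^{j\nu}$ points. For $j\ge1$ and $t\in D_j$, round the coordinates of $t$ down to get $t'\in D_{j-1}$. The increment $\xi_{j,t}=B_t-B_{t'}$ has standard deviation at most $\nu^h2^{-jh}$.

Put $x_i=2^{h(i-|i|/2)}$ for $i\in\mathbb Z$. Fix an integer $m\ge0$ and consider the event that
$$|\xi_{j,t}|\le\nu^h2^{-jh}x_{j-m}=\nu^h2^{-mh}2^{-h|j-m|/2}\qquad\text{for all }j\ge1,\ t\in D_j.$$
On this event, telescoping and continuity give $\|B\|\le C2^{-mh}$, where $C=\nu^h\sum_{i\in\mathbb Z}2^{-h|i|/2}$.

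Let $\tau(x)=-\log\mathbb P(|\zeta|\le x)$ for a standard normal variable $\zeta$. By Šidák's inequality,
$$\phi(C2^{-mh})\le\sum_{j\ge1}2^{j\nu}\tau(x_{j-m})\le C'2^{m\nu},
\qquad C'=\sum_{i\in\mathbb Z}2^{i\nu}\tau(x_i).$$
The last series converges, because $\tau(x_i)=O(|i|)$ as $i\to-\infty$ and $\tau(x_i)=O(\exp(-2^{ih}/2))$ as $i\to+\infty$.

For $\varepsilon<C$, take the least $m$ with $C2^{-mh}\le\varepsilon$. This gives $\phi(\varepsilon)\le2^\nu C'(C/\varepsilon)^p$, and completes the proof of Theorem 1. ∎

## 4. Complements

### The functional law

Let $\mathcal H$ be the reproducing kernel Hilbert space of $K$ on $T$. Fix $f\in\mathcal H$ with
$$\gamma:=1-\tfrac12\|f\|_{\mathcal H}^2>0.$$
For a continuous function $\Lambda$ with $\Lambda(r)\to\infty$ as $r\downarrow0$, put
$$J(\Lambda)=\liminf_{r\downarrow0}\Lambda(r)^{1/p}\,\big\|X_r-\sqrt{\Lambda(r)}\,f\big\|.$$
In this notation, [8, Theorem 4] says that if $\|f\|_{\mathcal H}<1$, then almost surely $J(L)$ is bounded below by a positive constant and $J(\psi^{-p})$ is bounded above by a finite one. The following theorem contains that statement.

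**Theorem 4.** *Almost surely, $J(L)=(\kappa/\gamma)^{1/p}$. If $\Lambda\le L$ near $0$, then almost surely $J(\Lambda)\le(\bar\kappa/\gamma)^{1/p}$.*

*Proof.* **Shifted balls.** We need the classical estimates (compare [1, 5])
$$e^{-(1-\gamma)x^2-\phi(\varepsilon)}\le\mathbb P(\|B-xf\|\le\varepsilon)\le e^{-(1-\gamma)x^2+o(x^2)-\phi(\varepsilon)},\tag{9}$$
where $x\to\infty$, uniformly in $0<\varepsilon\le1$. We recall their proof.

Let $g\mapsto\hat g$ be the linear isometry from $\mathcal H$ into $L^2(\mathbb P)$ that sends $K(t,\cdot)$ to $B_t$. For Borel sets $D\subset C(T)$, the Cameron–Martin formula states that
$$\mathbb P(B-xg\in D)=\mathbb E\big[e^{-x\hat g-x^2\|g\|_{\mathcal H}^2/2}\,;\,B\in D\big].$$
Take $g=f$ and let $D$ be the closed ball of radius $\varepsilon$ about $0$. Symmetry and Jensen's inequality give the left side of (9).

Next take a finite sum $g=\sum c_iK(t_i,\cdot)$ and let $D$ be the closed ball of radius $\varepsilon$ about $x(f-g)$. On $\{B\in D\}$ we have $\hat g\ge x\langle f-g,g\rangle_{\mathcal H}-\sum|c_i|$. Anderson's inequality says that translating a centred ball does not increase its measure under a centred Gaussian law, so $\mathbb P(B\in D)\le e^{-\phi(\varepsilon)}$. Hence
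$$\log\mathbb P(\|B-xf\|\le\varepsilon)\le-\tfrac12x^2\big(\|f\|_{\mathcal H}^2-\|f-g\|_{\mathcal H}^2\big)+x\sum|c_i|-\phi(\varepsilon).$$
Such $g$ are dense in $\mathcal H$, which proves the right side of (9).

**Upper bounds.** For $J(L)$, fix $\kappa<a<c\gamma$. Repeat the upper bound argument of Section 2 with the same $\varepsilon$ and $n$, but with $f_k=\sqrt{L(r_{n,k})}\,f$. By (5) and (9),
$$\mu\ge n^{\gamma-o(1)}\exp(-a\varepsilon^{-p})\to\infty.$$
So $J(L)\le c^{1/p}$ almost surely. Let $c\downarrow\kappa/\gamma$.

For $J(\Lambda)$, fix $c>\bar\kappa/\gamma$. For each large $n$, apply Lemma 3 with
$$f_k=\sqrt{\Lambda(r_{n,k})}\,f,\qquad\varepsilon_k=\big(c/\Lambda(r_{n,k})\big)^{1/p}.$$
By (5), (9) and $\Lambda\le L$, we have $\mu\ge n^{\gamma-\bar\kappa/c-o(1)}\to\infty$. Also $\Lambda(r_{n,k})^{1/p}/n\to0$ uniformly in $k$. So $J(\Lambda)\le c^{1/p}$ almost surely. Let $c\downarrow\bar\kappa/\gamma$.

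**Lower bound.** Fix $0<c<\kappa/\gamma$, so that $\beta:=1-\gamma+\kappa/c>1$. Choose $\alpha\in(1/\beta,1)$, and put $s_k=\exp(-k^\alpha)$ and $L_k=L(s_k)=\alpha\log k$. By (9),
$$\mathbb P\big(\|X_{s_k}-\sqrt{L_k}\,f\|\le(c/L_k)^{1/p}\big)\le k^{-\alpha\beta+o(1)}.$$
Almost surely, only finitely many of these events occur.

Let $s_k\le r\le s_{k-1}$ and $q=s_k/r$. Then $1-q=O(k^{\alpha-1})$ and $L(r)=L_k+O(1/k)$. Moreover $X_r(qt)=q^{\nu h}X_{s_k}(t)$, and the reproducing property gives $|f(s)-f(t)|\le\|f\|_{\mathcal H}(\nu|s-t|)^h$. Restricting the supremum to $qT$, we obtain
$$\begin{aligned}
\|X_r-\sqrt{L(r)}\,f\|
&\ge\|q^{\nu h}X_{s_k}-\sqrt{L(r)}\,f(q\,\cdot)\|\\
&\ge q^{\nu h}\|X_{s_k}-\sqrt{L_k}\,f\|-O\big(k^{-(1-\alpha)h}\sqrt{\log k}\big).
\end{aligned}$$
The error is $o(L_k^{-1/p})$, so $J(L)\ge c^{1/p}$ almost surely. Let $c\uparrow\kappa/\gamma$. ∎

### The spectral representation

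The representation [8, Theorem 1] was not used above, but it also follows from (6). In its setting, $Z$ is a centred Gaussian vector in a separable Hilbert space $E$, with Cameron–Martin space $H=L^2(T)$. Its covariance map $S:E^*\to H$ has dense range, and $\mathbb E\langle\xi,Z\rangle^2=\|S\xi\|_H^2$. Define the symmetric measure
$$\Delta=\frac{c_h}{2}\int_0^\infty\operatorname{Law}(\sqrt{2u}\,Z)\,u^{-1-2h}\,du.$$
It integrates $1\wedge\|x\|_E^2$, because $\mathbb E\|Z\|_E^2<\infty$. By (6),
$$2\int_E(1-\cos\langle\xi,x\rangle)\,\Delta(dx)=\|S\xi\|_H^{4h}.$$
By uniqueness of Lévy measures, $\Delta$ is the measure used in [8].

Let $\mathbb B$ be a complex white noise with control measure $\Delta$, chosen Hermitian so that $\mathscr B(\xi)=\int(1-e^{i\langle\xi,x\rangle})\,d\mathbb B_x$ is real. The last display says that $\mathbb E(\mathscr B(\xi)-\mathscr B(\xi'))^2=\|S\xi-S\xi'\|_H^{4h}$. So $\mathscr B$ extends to $H$ by continuity in $L^2(\mathbb P)$, and $t\mapsto\mathscr B(\mathbf 1_{[0,t]})$ is a centred Gaussian field with covariance $K$.

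## References

1. A. de Acosta, Small deviations in the functional central limit theorem with applications to functional laws of the iterated logarithm, *Ann. Probab.* 11 (1983), 78–101.
2. E. Herbin and E. Merzbach, A set-indexed fractional Brownian motion, *J. Theoret. Probab.* 19 (2006), 337–364.
3. C. Houdré, V. Pérez-Abreu and D. Surgailis, Interpolation, correlation identities, and inequalities for infinitely divisible variables, *J. Fourier Anal. Appl.* 4 (1998), 651–668.
4. C. Y. Lee and Y. Xiao, Chung-type law of the iterated logarithm and exact moduli of continuity for a class of anisotropic Gaussian random fields, arXiv:2108.11485.
5. D. Monrad and H. Rootzén, Small values of Gaussian processes and functional laws of the iterated logarithm, *Probab. Theory Related Fields* 101 (1995), 173–192.
6. S. Muirhead, A sprinkled decoupling inequality for Gaussian processes and applications, arXiv:2302.06309.
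7. A. Richard, A fractional Brownian field indexed by $L^2$ and a varying Hurst parameter, arXiv:1312.6069.
8. A. Richard, Some singular sample path properties of a multiparameter fractional Brownian motion, arXiv:1410.4430.
9. I. J. Schoenberg, Metric spaces and positive definite functions, *Trans. Amer. Math. Soc.* 44 (1938), 522–536.
10. Z. Šidák, Rectangular confidence regions for the means of multivariate normal distributions, *J. Amer. Statist. Assoc.* 62 (1967), 626–633.
11. M. Talagrand, Hausdorff measure of trajectories of multiparameter fractional Brownian motion, *Ann. Probab.* 23 (1995), 767–775.
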